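\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Uniqueness and non-uniqueness of the small mutation limit in nonlocal models of adaptation with several resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small mutation limit of Lotka-Volterra parabolic equations in $\RR^d$ with $r$ resources, for a class of growth rates containing the chemostat model. We show that every limit of $\ee\log u^\ee$ solves a closed variational problem, and we address the uniqueness of its solution. With two resources and a scalar trait, uniqueness holds for all times and all initial conditions if the ratio of the two consumption rates has no critical point. For arbitrary $d$ and $r$, it holds as long as the resident traits are non-degenerate, which allows for coexistence, invasions and extinctions. In general it fails. For all $d\geq1$ and $r\geq2$, we construct a smooth chemostat model, started from a single trait, in which $\ee\log u^\ee$ has a continuum of limit points. For $d=1$ and $r\geq3$, this model satisfies the root and independence conditions of Champagnat and Jabin.
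\end{abstract}

\section{Introduction}

This article concerns a population structured by a trait $x\in\RR^d$, whose members mutate and compete for $r$ resources. When mutations are small and time is accelerated, its density solves
\begin{equation}\label{eq:pde}
\partial_tu^\ee=\frac\ee2\Delta u^\ee+\frac1\ee u^\ee R(x,v^\ee_t),\qquad
v^\ee_t=\int_{\RR^d}\Psi(x)u^\ee(t,x)\,dx,
\end{equation}
where $\Psi=(\Psi_1,\dots,\Psi_r)$ is the vector of consumption rates. The main example is the chemostat model with death rate $D$,
\begin{equation}\label{eq:chem}
R(x,v)=\sum_{i=1}^r\frac{c_i\Psi_i(x)}{1+v_i}-D(x).
\end{equation}
With $a=-D$ and $G(v)=-\sum_ic_i\log(1+v_i)$, it takes the form
\begin{equation}\label{eq:grad}
R(x,v)=a(x)-\Psi(x)\cdot\nabla G(v),\qquad G\text{ strictly convex}.
\end{equation}
The choice $G(v)=|v|^2/2$ gives logistic competition. We work throughout with growth rates of the form \eqref{eq:grad}.

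Since the work of Diekmann, Jabin, Mischler and Perthame \cite{DJMP}, the concentration of $u^\ee$ as $\ee\to0$ has been described through the limit $V$ of $\ee\log u^\ee$, which formally solves
\begin{equation}\label{eq:HJ}
\partial_tV=R(x,v_t)+\tfrac12|\nabla V|^2,\qquad\max_xV(t,x)=0.
\end{equation}
The case $r=1$ is well understood. Convergence along subsequences is proved in \cite{PB,BMP,LMP}. Uniqueness was obtained in \cite{PB} for separable $R$, in \cite{MR} under concavity assumptions, and by Calvez and Lam \cite{CL} for all $v$ of bounded variation. Recent developments include error estimates \cite{GMR} and slowly decaying mutation kernels \cite{Je}.

Coexistence and evolutionary branching require $r\geq2$, and the constraint in \eqref{eq:HJ} then no longer determines $v$. Champagnat and Jabin \cite{CJ} closed the equation by showing that $v_t$ is the ecological equilibrium of the set $\{V(t,\cdot)=0\}$ (see also \cite{Ja}). They considered \eqref{eq:chem} with $d=1$, $D\equiv1$ and an integral mutation operator, and assumed that, for some $\bar r\leq r$,
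\begin{equation}\label{eq:CJ}
\begin{gathered}
R(\cdot,v)\text{ has at most $\bar r$ zeroes for every }v,\\
\Psi(x_1),\dots,\Psi(x_{\bar r})\text{ are linearly independent for distinct }x_1,\dots,x_{\bar r}.
\end{gathered}
\end{equation}
Champagnat and Henry \cite{CH} proved, for all $d$ and $r$ and without assuming \eqref{eq:grad}, that a subsequence of $\ee\log u^\ee$ converges to the value of a variational problem. This problem involves an unidentified Young measure $\mathcal M$ associated with $v^\ee$. They identified $\mathcal M$ and proved uniqueness when the trait space is finite. To our knowledge, it has remained open whether the limit is unique, and whether the whole family converges, for polymorphic populations in a continuous trait space.
\medskip

We answer these questions as follows. After the preliminaries of Section~\ref{sec:pb}, we identify $\mathcal M$ in Section~\ref{sec:lim}, in any dimension and without \eqref{eq:CJ}, by adapting the entropy computation of \cite{CJ}. Section~\ref{sec:two} treats $d=1$ and $r=2$, the setting of \cite{DJMP}. If $\Psi_2/\Psi_1$ has no critical point, the limit problem has a unique solution and the whole family converges (Theorem~\ref{thm:two}). No condition is imposed on the shape of $a$ or of the initial datum, so branching is covered. As in \cite{CL}, we test each solution on the optimal paths of the other. However, no $BV$ bound on $v$ is available, and we replace it with a monotone entropy and an integrating factor. In Section~\ref{sec:reg} we prove uniqueness for all $d$ and $r$ up to the first time at which the resident traits degenerate (Theorem~\ref{thm:reg}).

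Section~\ref{sec:cex} shows that some such hypothesis is necessary. For all $d\geq1$ and $r\geq2$, there is a smooth chemostat model whose limit problem has a continuum of solutions, all of them limit points of one family $\ee\log u^\ee$ (Theorem~\ref{thm:cex}). So the extraction of a subsequence in \cite{CH} cannot be avoided. For $d=1$ and $r=2$, the ratio $\Psi_2/\Psi_1$ in this example has a single critical point. For $d=1$ and $r\geq3$, the example satisfies \eqref{eq:CJ}, so these conditions do not imply uniqueness for \eqref{eq:pde}. We leave open whether they do when $r\geq3$ and zeroes and points are counted with multiplicity.

\section{Problem statement and preliminary results}\label{sec:pb}

We consider \eqref{eq:pde} with $u^\ee(0,\cdot)=e^{-h_\ee/\ee}$. For a finite nonnegative measure $\mu$, we write $v(\mu)=\int\Psi\,d\mu$. The following assumptions are always in force.
\begin{enumerate}
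\item \textbf{Assumptions on $\Psi$.} For all $i$, $\Psi_i\in W^{2,\infty}(\RR^d)$ and $\inf\Psi_i>0$.
\item \textbf{Assumptions on $R$.} It is given by \eqref{eq:grad}, where $a\in W^{2,\infty}(\RR^d)$ and $G$ is smooth near $\RR_+^r$ with positive definite Hessian. There are $0<m_-<m_+$ such that $R(\cdot,v(\mu))>0$ if $\mu(\RR^d)\leq m_-$ and $R(\cdot,v(\mu))<0$ if $\mu(\RR^d)\geq m_+$.
\item \textbf{Assumptions on $h_\ee$.} These functions are uniformly Lipschitz, $\|h_\ee-h\|_\infty\to0$, and $\int e^{-h_\ee/\ee}$ is bounded above and away from $0$.
\end{enumerate}
For \eqref{eq:chem}, the condition involving $m_\pm$ holds if $D$ and $\sum_ic_i\Psi_i-D$ have positive infima. Equation \eqref{eq:pde} is well posed in $C(\RR_+,L^1)$ by standard arguments \cite{BMP,CH}, and the identity
\begin{equation}\label{eq:mass}
\ee\frac d{dt}\int u^\ee dx=\int R(x,v^\ee_t)u^\ee dx
\end{equation}
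keeps the mass bounded above and away from $0$. Since $h$ is Lipschitz and $e^{-h/\ee}$ is integrable for small $\ee$, $h$ tends to $+\infty$ at infinity. We write $c,C$ for positive constants which may change from line to line.

Define the entropy $\mathcal S(\mu)=\int a\,d\mu-G(v(\mu))$. We call $\mu$ an \emph{equilibrium} of a nonempty compact set $K$ if
\[
\supp\mu\subset K,\qquad R(\cdot,v(\mu))\leq0\text{ on }K,\qquad R(\cdot,v(\mu))=0\text{ on }\supp\mu .
\]
The next lemma is a variant of results of \cite{JR,CJ}.

\begin{lem}\label{lem:eq}
The equilibria of $K$ are the maximizers of $\mathcal S$ among measures on $K$. They exist, have mass in $[m_-,m_+]$, and all give the same vector $F(K):=v(\mu)$. If $\mu,\mu'$ are equilibria of any two sets, then
\begin{equation}\label{eq:conc}
\mathcal S(\mu')\leq\mathcal S(\mu)+\int R(x,v(\mu))\,d\mu'-c|v(\mu')-v(\mu)|^2 .
\end{equation}
\end{lem}

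\begin{proof}
Since $\frac d{d\lambda}\mathcal S(\lambda\mu)=\int R(x,v(\lambda\mu))d\mu$, it suffices to maximize over masses in $[m_-,m_+]$, and a maximizer exists by compactness. The equilibrium conditions are the first order conditions of this concave problem. The strong convexity of $G$ on bounded sets gives \eqref{eq:conc}, which implies the uniqueness of $F(K)$.
\end{proof}

For a bounded measurable $p:\RR_+\to\RR^r$, set $R_s(x)=a(x)-\Psi(x)\cdot p_s$ and
\begin{equation}\label{eq:var}
V(t,x)=\sup_{\gamma\in H^1,\ \gamma_t=x}\Big\{-h(\gamma_0)+\int_0^t\Big(R_s(\gamma_s)-\frac12|\dot\gamma_s|^2\Big)ds\Big\}.
\end{equation}
We recall some standard facts, valid on bounded time intervals. The function $V$ is Lipschitz and satisfies the dynamic programming principle. Using constant paths,
\begin{equation}\label{eq:const}
V(t,x)\geq V(s,x)+\int_s^tR_\tau(x)\,d\tau\qquad(s\leq t).
\end{equation}
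Optimal paths exist, stay within $Ct$ of $x$, and solve
\begin{equation}\label{eq:EL}
\ddot\gamma_s=-\nabla R_s(\gamma_s).
\end{equation}
If $h$ is $C^1$, then $\dot\gamma_0=\nabla h(\gamma_0)$. If $x$ is a local maximum of $V(t,\cdot)$, varying the endpoint gives $\dot\gamma_t=0$. In that case the optimal path is the solution $\gamma^{t,x}$ of \eqref{eq:EL} with $\gamma_t=x$ and $\dot\gamma_t=0$.

Let $Z(t)=\{V(t,\cdot)=0\}$. We say that $(V,v)$ solves the \emph{limit problem} if $v$ is measurable, $V$ is given by \eqref{eq:var} with $p_t=\nabla G(v_t)$, and
\begin{equation}\label{eq:limit}
\max_xV(t,x)=0,\qquad v_t=F(Z(t)),\qquad\forall t\geq0 .
\end{equation}
We then denote by $\mu_t$ an equilibrium of $Z(t)$ and set $S_t=\mathcal S(\mu_t)$. Since $\int R_t\,d\mu_t=0$, we have $S_t=v_t\cdot\nabla G(v_t)-G(v_t)$.

\begin{prop}\label{prop:mon}
For any solution of the limit problem, $S$ is nondecreasing and $v$ is right-continuous at every time.
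\end{prop}

\begin{proof}
The sets $Z(t)$ are locally uniformly bounded and have a closed graph, so $S$ is upper semicontinuous. By \eqref{eq:conc}, $S_s\leq S_\tau+\int R_\tau\,d\mu_s$. Integrating in $\tau$ and using \eqref{eq:const} on $Z(s)$, we obtain $\int_s^t(S_\tau-S_s)d\tau\geq0$ for all $s<t$. Suppose that $S_t<S_s$ for some $s<t$, and let $s'$ be the last time in $[s,t]$ with $S_{s'}\geq S_s$. Then $s'<t$ and $S<S_{s'}$ on $(s',t]$, a contradiction. Hence $S$ is nondecreasing, and \eqref{eq:conc} gives $c|v_t-v_s|^2\leq\int R_s\,d\mu_t$ for $t>s$. The right-hand side has nonpositive upper limit as $t\downarrow s$, because $R_s\leq0$ on $Z(s)$.
\end{proof}

To compare two solutions $(V,v)$ and $(\tilde V,\tilde v)$ with the same initial datum, we put tildes on the objects attached to the second one and set $q=p-\tilde p$, $Q_t=\int_0^tq_s\,ds$.

\begin{lem}\label{lem:cmp}
Let $t\leq1$ and $\delta\geq\max_{[0,t]}|Q|$. If $\gamma$ is optimal for $V(t,x)$, then
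\begin{equation}\label{eq:cmp}
V(t,x)-\tilde V(t,x)\leq-\int_0^t\Psi(\gamma_s)\cdot q_s\,ds .
\end{equation}
If $\gamma,\tilde\gamma$ solve \eqref{eq:EL} for $p,\tilde p$ respectively and $|\dot\gamma|\leq C$, then
\begin{equation}\label{eq:ode}
\sup_{[0,t]}\big(|\gamma-\tilde\gamma|+|\dot\gamma-\dot{\tilde\gamma}|\big)\leq C\big(|\gamma_t-\tilde\gamma_t|+|\dot\gamma_t-\dot{\tilde\gamma}_t|+\delta\big).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:cmp}, use $\gamma$ as a competitor for $\tilde V$. For \eqref{eq:ode}, subtract the two equations. The source term $\int_s^t\nabla\Psi(\gamma_\tau)q_\tau d\tau$ is $O(\delta)$ after an integration by parts, and Gronwall's lemma applies.
\end{proof}

By dynamic programming, we may restart two solutions at the last time up to which they agree. To prove uniqueness, it is thus enough to show that they agree on some interval $[0,T]$. In these proofs, $o(1)$ refers to the limit $T\to0$. By Proposition~\ref{prop:mon}, $|v_t-v_0|+|\tilde v_t-v_0|=o(1)$ on $[0,2T]$.

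\section{Small diffusion asymptotic}\label{sec:lim}

\begin{thm}\label{thm:lim}
Every sequence $\ee\to0$ has a subsequence along which $\ee\log u^\ee\to V$ locally uniformly and $v^\ee\to v$ in $L^2_{\rm loc}(\RR_+)$, where $(V,v)$ solves the limit problem.
\end{thm}

We start from the results of \cite[Sections 3 and 4]{CH}. They give the Feynman-Kac formula
\begin{equation}\label{eq:FK}
u^\ee(t,x)=\mathbb E\exp\frac1\ee\Big(-h_\ee(x+\sqrt\ee B_t)+\int_0^tR(x+\sqrt\ee B_s,v^\ee_{t-s})\,ds\Big),
\end{equation}
where $B$ is a Brownian motion. Moreover, along a subsequence, $dt\,\delta_{v^\ee_t}(dy)$ converges weakly to a measure $dt\,\mathcal M_t(dy)$, and $\ee\log u^\ee$ converges locally uniformly to the function \eqref{eq:var} with $p_t=\int\nabla G\,d\mathcal M_t$. The proof is Varadhan's lemma applied to \eqref{eq:FK}. Apart from our assumptions on $h_\ee$, it uses only that $v^\ee$ is bounded and that $R$ is continuous, and bounded and Lipschitz in $x$, on the range of $v^\ee$.

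\begin{proof}[Proof of Theorem~\ref{thm:lim}]
By \eqref{eq:FK}, $u^\ee(t,x)\leq2^de^{(C-h(x))/\ee}$ on bounded time intervals. So the mass of $u^\ee(t,\cdot)$ outside a large ball tends to $0$. The bounds on the total mass then give $\max V(t,\cdot)=0$, and the mass outside any neighborhood of $Z(t)$ tends to $0$.

Fix $s\geq0$, an equilibrium $\mu$ of $Z(s)$, and $\bar v=F(Z(s))$. Since $\int R(x,\bar v)d\mu=0$,
\begin{align*}
c|v^\ee_\tau-\bar v|^2&\leq\big(\nabla G(v^\ee_\tau)-\nabla G(\bar v)\big)\cdot(v^\ee_\tau-\bar v)\\
&=\int R(x,\bar v)u^\ee dx-\int R(x,v^\ee_\tau)u^\ee dx+\int R(x,v^\ee_\tau)\,d\mu .
\end{align*}
Integrate over $\tau\in[s,t]$ and let $\ee\to0$. The second term vanishes by \eqref{eq:mass}, and the third has a nonpositive limit by \eqref{eq:const}. Hence, as $t\downarrow s$,
\[
\int_s^t\!\!\int|y-F(Z(s))|^2\mathcal M_\tau(dy)\,d\tau\leq C\int_s^t\max_{Z(\tau)}R(\cdot,\bar v)^+d\tau=o(t-s).
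\]
Taking for $s$ a Lebesgue point of the first two moments of $\mathcal M$, we get $\mathcal M_s=\delta_{F(Z(s))}$ for almost every $s$. This proves \eqref{eq:limit} and the strong convergence of $v^\ee$.
\end{proof}

\section{The case of two resources}\label{sec:two}

\begin{thm}\label{thm:two}
Assume that $d=1$, $r=2$, and that the derivative of $\theta:=\Psi_2/\Psi_1$ does not vanish. Then the limit problem has a unique solution $(V,v)$. The whole family $\ee\log u^\ee$ converges locally uniformly to $V$, and $v^\ee\to v$ in $L^2_{\rm loc}(\RR_+)$.
\end{thm}

The hypothesis holds for instance under the trade-off condition $\Psi_1'<0<\Psi_2'$.

\begin{proof}
By Theorem~\ref{thm:lim}, only uniqueness has to be proved. Take two solutions, and suppose that $\delta:=\max_{[0,T]}|Q|>0$ for a small $T$. Note that $\delta\leq CT$. We write $Q=(Q^1,Q^2)$, $\psi(y)=(1,y)$ and $e_2=(0,1)$.
\medskip

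\noindent\emph{Step 1. A function separating the two populations.}
Let $w(t,x)=-\int_0^t\Psi(\gamma^{t,x}_s)\cdot q_s\,ds$, and define $\tilde w$ in the same way with $\tilde\gamma^{t,x}$ and the same $q$. By \eqref{eq:cmp} and its symmetric version, $w\geq0$ on $Z(t)$ and $\tilde w\leq0$ on $\tilde Z(t)$. An integration by parts gives
\[
w(t,x)=-\Psi(x)\cdot Q_t+\int_0^t\dot\gamma^{t,x}_s\,\Psi'(\gamma^{t,x}_s)\cdot Q_s\,ds,
\]
so $|w-\tilde w|\leq C\delta^2$ by \eqref{eq:ode}. Fix a compact interval $I$ containing $Z(t)$ and $\tilde Z(t)$ for all $t\leq1$. On $I$ the map $\theta$ is bi-Lipschitz, and we write $w(t,x)/\Psi_1(x)=\omega(t,\theta(x))$, where
\[
\omega(t,y)=-\psi(y)\cdot Q_t+\mathcal E(t,y).
\]
We extend $\mathcal E(t,\cdot)$ by constants on each side of $\theta(I)$. Since $\gamma^{t,x}_s$ and $\dot\gamma^{t,x}_s$ are Lipschitz in $(t,x)$, we have
\begin{gather}
|\mathcal E|+\operatorname{Lip}_y\mathcal E\leq CT\delta,\qquad\operatorname{Lip}_t\mathcal E\leq C\delta,\label{eq:E}\\
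\omega(t,\cdot)\geq0\text{ on }\theta(Z(t)),\qquad\omega(t,\cdot)\leq C\delta^2\text{ on }\theta(\tilde Z(t)).\label{eq:sign}
\end{gather}
These imply $|Q^1_t|\leq C|Q^2_t|+CT\delta$, so $\eta:=\max_{[0,T]}|Q^2|\geq c\delta$. Exchanging the two solutions if necessary, we find $t_0<t_1\leq T$ such that
\begin{equation}\label{eq:double}
Q^2_{t_0}=\eta/2,\qquad Q^2_{t_1}=\eta,\qquad Q^2\geq\eta/2\text{ on }[t_0,t_1].
\end{equation}
For $t\in[t_0,t_1]$, the function $\omega(t,\cdot)$ has slope at most $-\eta/4$. It therefore has a unique zero $\xi_t$, which is Lipschitz in $t$. Let $y_t$ be the ratio of the second coordinate of $v_t$ to the first. It is a weighted mean of $\theta$ over $Z(t)$, so \eqref{eq:sign} gives
\begin{equation}\label{eq:order}
y_t\leq\xi_t\leq\tilde y_t+C\eta .
\end{equation}
In particular $\xi_t=y_0+o(1)$.
\medskip

\noindent\emph{Step 2. The entropy as a coordinate.}
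The function $S(v)=v\cdot\nabla G(v)-G(v)$ has positive derivative along rays. Hence $(y,S)$ are smooth coordinates near $v_0$, and we may write $\nabla G(v)=\Pi(y,S)$. Put $v=m\psi(y)$. From $dS=v\cdot d\Pi$ we get $\psi\cdot\partial_y\Pi=0$ and $\psi\cdot\partial_S\Pi=1/m>0$. The convexity of $G$ then gives
\[
0<\partial_y\Pi\cdot\partial_yv=m\,e_2\cdot\partial_y\Pi .
\]
For $(y,\sigma)=(y,S,\tilde S)$ near $(y_0,S_0,S_0)$, define the smooth functions
\begin{gather*}
H=\int_0^1\partial_S\Pi\big(y,\tilde S+\lambda(S-\tilde S)\big)d\lambda,\qquad\beta=\frac{e_2\cdot H}{\psi\cdot H},\qquad E=\exp\int_{y_0}^y\beta\,dy',\\
n=E\,(e_2-\beta\psi),\qquad b=\partial_y(E\beta).
\end{gather*}
By construction,
\begin{equation}\label{eq:n}
n\cdot\big(\Pi(y,S)-\Pi(y,\tilde S)\big)=0,\qquad\partial_yn=-b\,\psi .
\end{equation}
At the base point, $n\cdot\partial_y\Pi=e_2\cdot\partial_y\Pi>0$. This sign persists when $n$ and $\partial_y\Pi$ are evaluated at any two nearby points. Let $\sigma_t=(S_t,\tilde S_t)$ and $n_t=n(\xi_t,\sigma_t)$. By \eqref{eq:n} and \eqref{eq:order}, on $[t_0,t_1]$,
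\begin{equation}\label{eq:nq}
n_t\cdot q_t=n_t\cdot\big(\Pi(y_t,S_t)-\Pi(\xi_t,S_t)\big)+n_t\cdot\big(\Pi(\xi_t,\tilde S_t)-\Pi(\tilde y_t,\tilde S_t)\big)\leq C\eta .
\end{equation}

\noindent\emph{Step 3. A Lyapunov function.}
Set
\[
\Lambda(t,y,\sigma)=n(y,\sigma)\cdot Q_t+\int_{y_0}^yb(y',\sigma)\mathcal E(t,y')\,dy' .
\]
Then $|\partial_\sigma\Lambda|\leq C\eta$. By \eqref{eq:n}, $\partial_y\Lambda=b\,\omega$, which vanishes at $y=\xi_t$. Let $\Lambda_t=\Lambda(t,\xi_t,\sigma_t)$. For $s<t$ in $[t_0,t_1]$, changing the three arguments one after the other and using \eqref{eq:E} gives
\[
\Lambda_t-\Lambda_s\leq\int_s^tn_s\cdot q_\tau\,d\tau+C\eta(t-s)+C|\xi_t-\xi_s|^2+C\eta|\sigma_t-\sigma_s| .
\]
Sum over a partition of $[t_0,t_1]$ and let the mesh tend to $0$. The quadratic terms disappear because $\xi$ is Lipschitz. Both coordinates of $\sigma$ are nondecreasing, so $n_t$ has at most countably many discontinuities. With \eqref{eq:nq} and Proposition~\ref{prop:mon}, we obtain
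\[
\Lambda_{t_1}-\Lambda_{t_0}\leq C\eta\,\big(T+S_T-S_0+\tilde S_T-S_0\big)=o(1)\,\eta .
\]
On the other hand $\psi(\xi_t)\cdot Q_t=\mathcal E(t,\xi_t)$ and $E=1+o(1)$, so $\Lambda_t=Q^2_t+o(1)\eta$. This contradicts \eqref{eq:double} for small $T$. Hence $Q=0$, and so $V=\tilde V$, on some interval $[0,T]$.
\end{proof}

\section{Study of the variational problem with any number of resources}\label{sec:reg}

Given a solution, let $Y(t)=\{x\in Z(t):R(x,v_t)=0\}$. This set contains the resident traits and the neutral mutants present at time $t$. We call $t$ \emph{regular} if the vectors $\Psi(y)$, $y\in Y(t)$, are linearly independent, and each $y\in Y(t)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $V(t,\cdot)+c|\cdot|^2$ is concave near $y$ for some $c>0$;
\item[(ii)] $d=1$ and $\partial_xR(y,v_t)\neq0$.
\end{enumerate}
Points of $Y(t)$ may carry no mass, and $v$ may jump at a regular time.

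\begin{thm}\label{thm:reg}
Let $d,r\geq1$. If every $t\in[0,T_0)$ is regular for one solution $(V,v)$, then all solutions coincide with it on $[0,T_0]$. The convergences of Theorem~\ref{thm:lim} then hold on $[0,T_0]$ for the whole family.
\end{thm}

The masses of the residents solve a perturbed reflection problem in an orthant. We control them with the following form of the Lipschitz estimate for polyhedral Skorokhod maps \cite{DI,DT,KV}. We include a proof, based on a maximum of projections in the spirit of these works.

\begin{lem}\label{lem:sko}
Let $M$ be a symmetric positive definite $n\times n$ matrix. There are a constant $C$ and a Lipschitz function $L:\RR^n\to\RR_+$, with $L(0)=0$, such that the following holds. If $\omega$ is a Lipschitz curve with $\dot\omega=-M\nu+f$ and $\omega_j\nu_j\geq0$ for all $j$, then, almost everywhere,
\[
\frac d{dt}L(\omega)\leq-|\nu|_1+C|f|_1 .
\]
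\end{lem}

\begin{proof}
We argue by induction on $n$. Use the scalar product $\langle\omega,\omega'\rangle=\omega\cdot M^{-1}\omega'$ and its norm $\|\cdot\|$, so that $\langle\omega,Me_j\rangle=\omega_j$. For $J\subset\{1,\dots,n\}$, let $P_J$ be the orthogonal projection on $\{\omega_J=0\}$. For proper $J$, let $L_J$ be the function associated with the principal submatrix indexed by $J$, with $L_\emptyset=0$. For a small $\kappa>0$, put $\kappa_k=\kappa^{n+1-k}$ and
\[
L'(\omega)=\max_{J\text{ proper}}\big\{(1+\kappa_{|J|})\|P_J\omega\|+\kappa_0L_J(\omega_J)\big\}.
\]
Let $J$ achieve the maximum at $\omega\neq0$. Comparison with $\emptyset$ gives $\|\omega-P_J\omega\|^2\leq C\kappa_{|J|}\|\omega\|^2$. For $j\notin J$, comparison with $J\cup\{j\}$ gives
\[
\|P_J\omega-P_{J\cup\{j\}}\omega\|^2\geq c\kappa_{|J|+1}\|\omega\|^2 .
\]
This also holds if $J\cup\{j\}$ is the full set, whose projection is $0$. The left-hand side equals $(P_J\omega)_j^2/\|P_JMe_j\|^2$. For small $\kappa$, it follows that $(P_J\omega)_j$ has the same strict sign as $\omega_j$, and has modulus at least $c\sqrt{\kappa_1}\|\omega\|$. Therefore
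\begin{align*}
\frac d{dt}\|P_J\omega\|&\leq-c\sqrt{\kappa_1}\,|\nu_{J^c}|_1+C|f|_1,\\
\frac d{dt}L_J(\omega_J)&\leq-|\nu_J|_1+C|\nu_{J^c}|_1+C|f|_1,
\end{align*}
where the second line is the induction hypothesis. Almost everywhere, the derivative of a finite maximum is that of any term achieving it. So $L=L'/\kappa_0$ satisfies the inequality on $\{\omega\neq0\}$ if $\kappa$ is small. Almost everywhere on $\{\omega=0\}$, we have $\frac d{dt}L(\omega)=0$ and $M\nu=f$, so it holds there too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Take two solutions issued from a regular time $0$, write $Y(0)=\{y_1,\dots,y_n\}$, and put $\delta=\int_0^T|q|=o(1)T$. We must show that $\delta=0$ for small $T$.
\medskip

\noindent\emph{Step 1. Localization.}
Choose small disjoint closed balls $B_j$ centered at the $y_j$. Let $W_j(t)=\max_{B_j}V(t,\cdot)$, and let $X_j(t)$ be the set of maximizers. As $t\downarrow0$, \eqref{eq:const} gives $W_j(t)\geq-o(t)$, while $V(t,x)\leq tR(x,v_0)+o(t)$ uniformly in $x$. So every limit point of $X_j(t)$ lies in $Z(0)\cap\{R(\cdot,v_0)\geq0\}=Y(0)$. Thus $X_j(t)$ shrinks to $y_j$ and consists of local maxima. The limit points of $\supp\mu_t$ also lie in $Y(0)$, so $\supp\mu_t\subset\bigcup_jX_j(t)$ for small $t>0$.

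Let $x\in X_j(t)$. We bound $W_j$ from below after time $t$ with the constant path $x$, and before time $t$ with $\gamma^{t,x}$. This shows that, for almost every $t$,
\begin{equation}\label{eq:W}
\dot W_j(t)=R(x,v_t)\qquad\text{for all }x\in X_j(t).
\end{equation}
In case (ii), $R(\cdot,v_t)$ is strictly monotone on $B_j$, so $X_j(t)$ is a single point for almost every $t$.

In case (i), take two optimal paths ending in $B_j$, with difference $\zeta$. For small $t$, the action of their midpoint exceeds the mean of their actions by at least
\[
c|\zeta_0|^2+\tfrac18\int_0^t|\dot\zeta|^2-C\int_0^t|\zeta|^2\geq c'|\zeta_t|^2 .
\]
Hence $V(t,\cdot)$ is uniformly strongly concave on $B_j$, and $X_j(t)$ is again a single point. We denote this point by $x_j(t)$, and take $x_j(t)=\min X_j(t)$ at the exceptional times of case (ii). The same conclusions hold for $\tilde V$.
\medskip

\noindent\emph{Step 2. Positions.}
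We claim that
\begin{equation}\label{eq:pos}
\int_0^T|x_j(t)-\tilde x_j(t)|\,dt\leq o(1)\,\delta .
\end{equation}
Let $0<t\leq T$, $0\leq\tau\leq T$, $x=x_j(t+\tau)$ and $\tilde x=\tilde x_j(t)$. Put $\gamma=\gamma^{t+\tau,x}$ and $\tilde\gamma=\tilde\gamma^{t,\tilde x}$. On $[t,t+\tau]$ we have $|\gamma-x|\leq C\tau^2$ and $|\dot\gamma|\leq C\tau$. Using \eqref{eq:const}, \eqref{eq:cmp} and $\tilde V(t,\gamma_t)\leq\tilde V(t,\tilde x)$, we get
\begin{align*}
V(t+\tau,x)&\leq\tilde V(t,\tilde x)-\int_0^t\Psi(\gamma)\cdot q+\int_t^{t+\tau}R_s(x)\,ds+C\tau^3,\\
V(t+\tau,\tilde x)&\geq\tilde V(t,\tilde x)-\int_0^t\Psi(\tilde\gamma)\cdot q+\int_t^{t+\tau}R_s(\tilde x)\,ds .
\end{align*}
By \eqref{eq:ode}, it follows that
\begin{multline}\label{eq:star}
0\leq V(t+\tau,x)-V(t+\tau,\tilde x)\\
\leq\int_t^{t+\tau}\big(R_s(x)-R_s(\tilde x)\big)ds+C\tau^3+C\delta\big(|x-\tilde x|+\tau+\delta\big).
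\end{multline}
In case (i), take $\tau=0$. Strong concavity gives $|x-\tilde x|\leq C\delta$, hence \eqref{eq:pos}.

In case (ii), say with $\partial_xR\geq c$ on $B_j$, take $\tau=K\delta$ for a large constant $K$. If $x<\tilde x$, the integral in \eqref{eq:star} is at most $-cK\delta(\tilde x-x)$. Therefore $\tilde x_j(t)\leq x_j(t+\tau)+C\delta$. The same argument applies with the solutions exchanged, and also to each solution paired with itself. Thus
\[
|x_j(t)-\tilde x_j(t)|\leq\big(x_j(t+\tau)-x_j(t)\big)+\big(\tilde x_j(t+\tau)-\tilde x_j(t)\big)+C\delta .
\]
The integral over $[0,T]$ of each bracket is $o(1)\tau$, which proves \eqref{eq:pos}.
\medskip

\noindent\emph{Step 3. Masses.}
For almost every $t$, $v_t=\sum_jm_j\Psi(x_j)$ with $m_j\geq0$ and $m_jW_j=0$. The $m_j$ are measurable, by linear independence. Put
\[
\nu=m-\tilde m,\qquad\omega=W-\tilde W,\qquad\ell=\sum_j|x_j-\tilde x_j|,\qquad A=D^2G(v_0).
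\]
Since $W_j,\tilde W_j\leq0$, we have $\omega_j\nu_j\geq0$. Moreover
\[
q=A\sum_j\nu_j\Psi(y_j)+o(1)|\nu|+O(\ell).
\]
By \eqref{eq:W}, $\dot\omega=-M\nu+o(1)|\nu|+O(\ell)$, where the matrix $M_{ij}=\Psi(y_i)\cdot A\Psi(y_j)$ is positive definite. As $\omega(0)=0$, Lemma~\ref{lem:sko} gives $\int_0^T|\nu|\leq C\int_0^T\ell$. By \eqref{eq:pos}, $\delta\leq C\int_0^T\ell\leq o(1)\delta$, so $\delta=0$.
\end{proof}

\section{Non-uniqueness at a branching point}\label{sec:cex}

\begin{thm}\label{thm:cex}
Let $d\geq1$ and $r\geq2$. There are a chemostat model \eqref{eq:chem} with $D\equiv1$ and smooth $\Psi$, and initial data $h_\ee$, which satisfy the assumptions of Section~\ref{sec:pb} and have the following properties.
\begin{enumerate}
\item[(a)] The function $h$ is smooth and vanishes at one point only.
\item[(b)] The family $\ee\log u^\ee$ has a continuum of limit points as $\ee\to0$. In particular, the limit problem has a continuum of solutions.
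\item[(c)] If $d=1$ and $r=2$, the derivative of $\Psi_2/\Psi_1$ vanishes at one point only. If $d=1$ and $r\geq3$, condition \eqref{eq:CJ} holds with $\bar r=2$.
\end{enumerate}
\end{thm}

The two sides of the initial trait will be ecologically almost identical, but mutations will change the phenotype faster on one side. The fate of a trait depends on the consumption rates of its ancestors as well as on its own. We arrange for the ancestral effect to dominate, so that whichever side is occupied keeps the other one empty.

It suffices to treat $d=1$. For $d\geq2$, keep $\Psi$ a function of $x_1$, and multiply $u^\ee(0,\cdot)$ by the probability density in $(x_2,\dots,x_d)$ proportional to $\exp(-\ee^{-1}\sum_{i\geq2}\sqrt{1+x_i^2})$. The solution then factorizes and $v^\ee$ is unchanged.

\paragraph{The model.}
Let $\one=(1,\dots,1)$ and $\be=(0,1,\dots,1)$. Let $\mathbf f=(0,\dots,0,1)$ if $r\geq3$, and $\mathbf f=0$ if $r=2$. Take $m=1/r$ and $c_i=(1+m)/r$. Then $\nabla G(m\one)=-\one/r$ and $D^2G(m\one)=A\,\mathrm{Id}$, with $A=1/(r+1)$. Define a reference environment
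\[
v^*_t=(m+\beta t)(\one+t\be),\qquad p^*_t=\nabla G(v^*_t),
\]
with $\beta$ chosen so that $g:=\one\cdot\dot p^*_0=9$. For $x$ near $0$, set
\begin{gather*}
z(x)=x^2+x^3,\qquad\hat\Psi(x)=\one+(z(x)+x^7)\be+x^9\mathbf f,\\
\lambda(x)=\frac{-1}{\hat\Psi(x)\cdot p^*_{z(x)}},\qquad\Psi=\lambda\hat\Psi .
\end{gather*}
Then $\lambda(0)=1$ and
\begin{equation}\label{eq:Rcex}
R(x,v)=\lambda(x)\,\hat\Psi(x)\cdot\big(p^*_{z(x)}-\nabla G(v)\big).
\end{equation}
To define $\Psi$ on $\RR$, replace $x$ in these formulas by $\phi(x)$. Here $\phi:\RR\to(-2\rho,2\rho)$ is smooth with bounded derivatives, $\phi'>0$, $\phi(x)=x$ on $[-\rho,\rho]$, and $\rho$ is small. Since $R(\cdot,0)$ is close to $m>0$, the assumptions on $\Psi$ and $R$ hold.

For $p$ in the box $\prod_i[-c_i,0]$, the derivative of $\hat\Psi(x)\cdot(p^*_{z(x)}-p)$ is
\[
2x\big(g+\be\cdot(p^*_0-p)\big)+O(x^2),
\]
and the bracket is at least $g-1$. Hence $R(\cdot,v)$ has at most two zeroes. Next, $\Psi_2/\Psi_1=1+\phi^2+\phi^3+\phi^7$ has a single critical point. For $r\geq3$, the function $(\Psi_r-\Psi_2)/\Psi_1=\phi^9$ is injective, so no two vectors $\Psi(x)$ are parallel. This proves (c).

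\paragraph{The initial datum.}
By \eqref{eq:Rcex}, near the origin,
\[
R^*(t,x):=R(x,v^*_t)=(z(x)-t)\Gamma(t,x),\qquad\Gamma=g+O(|t|+x^2),\quad\partial_x\Gamma=O(|x|).
\]
Since $R^*$ vanishes on the curve $t=z(x)$, the Cauchy data $V^*=0$, $DV^*=0$ on this curve are admissible for the equation
\[
\partial_tV^*=R^*+\tfrac12(\partial_xV^*)^2 .
\]
They are noncharacteristic, so the method of characteristics gives a smooth solution near $(0,0)$. By Taylor's formula,
\[
V^*(t,x)=-(t-z(x))^2\,\Theta(t,x),\qquad\Theta\text{ smooth},\quad\Theta(0,0)=g/2 .
\]
The characteristics solve $\dot\gamma=-\partial_xV^*$ and $\ddot\gamma=-\partial_xR^*$. The line $x=0$ is one of them, so $|\partial_xV^*|\leq C|x|$. Therefore the characteristic $\gamma^*$ ending at $(t,x)$ has the sign of $x$ and satisfies $|\gamma^*|\leq C|x|$.

Reducing $\rho$ if necessary, let $h$ be smooth, equal to $-V^*(0,\cdot)$ on $[-\rho,\rho]$, positive away from $0$, and equal to $|x|$ for large $|x|$. We may assume that $xh'(x)\geq0$ on $[-\rho,\rho]$. For $|\alpha|\leq1$ we penalize one side:
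\[
h^\alpha(x)=h(x)+|\alpha|\,\phi(x)^2\,1_{\{\alpha x<0\}} .
\]
For a function $V$, let $W_\pm(t)=\max\{V(t,x):0\leq\pm x\leq\rho/2\}$.

\begin{lem}\label{lem:side}
There are $T,c_0>0$ with the following property. If $0<|\alpha|\leq1$ and $\sigma$ is the sign of $\alpha$, every solution of the limit problem with datum $h^\alpha$ satisfies
\[
W_\sigma(T)=0,\qquad W_{-\sigma}(T)\leq-c_0T^8 .
\]
\end{lem}

\begin{proof}
All constants, and $T$, are independent of $\alpha$ and of the solution. For small $T$ and $t\leq T$, we have $Z(t)\subset[-\rho/4,\rho/4]$, and optimal paths ending in $[-\rho/2,\rho/2]$ stay in $[-\rho,\rho]$. In this proof, $q=\nabla G(v)-p^*$ and $\delta=\delta(t)=\int_0^t|q|$. Let $x_\pm(t)=\pm\sqrt t+O(t)$ be the two small roots of $z(x)=t$.
\medskip

\noindent\emph{Step 1. Comparison with $V^*$.}
Let $\gamma$ be a path in $[-\rho,\rho]$ ending at $(t,x)$, and put $\zeta=\dot\gamma+\partial_xV^*(s,\gamma)$. By the equation for $V^*$, its action with datum $h$ equals
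\[
V^*(t,x)-\frac12\int_0^t\zeta^2-\int_0^t\Psi(\gamma)\cdot q .
\]
By Gronwall's lemma, $|\gamma-\gamma^*|\leq C\|\zeta\|_{L^2}$. Setting $w(t,x)=-\int_0^t\Psi(\gamma^*)\cdot q$, we deduce that, for $|x|\leq\rho/2$,
\[
V\leq V^*+w+C\delta^2,\qquad\text{and}\qquad V\geq V^*+w\quad\text{if }\sigma x\geq0 .
\]
Let $w_\pm=w(t,x_\pm(t))$. The second inequality gives $w_\sigma\leq0$. Since $|\Psi'(x)|\leq C|x|$, we have $|\partial_xw|\leq C\delta|z'(x)|$. The first inequality therefore gives
\[
V(t,x)\leq w_\pm+C\delta^2-c(z(x)-t)^2\qquad\text{for }0\leq\pm x\leq\rho/2 .
\]
Consequently,
\begin{gather}
|z(x)-t|\leq C\delta\qquad\text{if }x\in Z(t)\text{ and }\sigma x\geq0,\label{eq:loc}\\
W_{-\sigma}(t)\leq w_{-\sigma}-w_\sigma+C\delta^2 .\label{eq:other}
\end{gather}
In Steps 2 and 3 we assume that $Z(s)\subset\{\sigma x\geq0\}$ for all $s<t$.
\medskip

\noindent\emph{Step 2. The environment.}
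By \eqref{eq:loc}, $\Psi=\Psi(x_\sigma(s))+O(\delta(s))$ on $Z(s)$. So, for some bounded $\hat m$,
\[
v_s=\hat m\,\hat\Psi(x_\sigma(s))+O(\delta(s)),\qquad\hat\Psi(x_\sigma(s))\cdot q_s=O(\delta(s)).
\]
The second relation holds because $R(\cdot,v_s)$ vanishes on $\supp\mu_s$ and $R^*(s,x_\sigma(s))=0$. Put $\psi_s=\one+s\be$, so that $\hat\Psi(x_\sigma(s))=\psi_s+\sigma s^{7/2}\be+O(s^4)$. With $\nu=\hat m-m-\beta s$, we get
\[
v_s-v^*_s=\nu\psi_s+\sigma\hat ms^{7/2}\be+O(s^4+\delta),\qquad\psi_s\cdot q_s=O(s^{7/2}|q_s|+\delta).
\]
Now $q_s=A_s(v_s-v^*_s)$ for a bounded, uniformly positive definite matrix $A_s$. Hence $|\nu|+|q_s|\leq C(s^{7/2}+\delta(s))$, and Gronwall's lemma gives $\delta(s)\leq Cs^{9/2}$. It follows that $A_s=A\,\mathrm{Id}+O(s)$, $\hat m=m+O(s)$ and
\[
q_s=A(\nu\one+\sigma ms^{7/2}\be)+O(s^4),\qquad\one\cdot q_s=O(s^{9/2}).
\]
Eliminating $\nu$, we obtain, with $k=Am(r-1)/r>0$,
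\begin{equation}\label{eq:q}
|q_s|\leq Cs^{7/2},\qquad\one\cdot q_s=O(s^{9/2}),\qquad\be\cdot q_s=\sigma ks^{7/2}+O(s^4).
\end{equation}

\noindent\emph{Step 3. The ancestors.}
Let $\gamma^\pm$ be the characteristic ending at $(t,x_\pm)$, where $x_\pm=x_\pm(t)$. Its final velocity is $0$, and $\partial_xR^*=gz'(x_\pm)+O(t^{3/2})$ along it. Thus
\begin{align*}
\gamma^\pm_s&=x_\pm-\tfrac g2z'(x_\pm)(t-s)^2+O(t^{7/2}),\\
z(\gamma^\pm_s)&=t-\tfrac g2z'(x_\pm)^2(t-s)^2+O(t^4).
\end{align*}
Since $z'^2=4z+8x^3+9x^4$, we have $z'(x_\pm)^2=4t\pm8t^{3/2}+O(t^2)$. Also $(\gamma^\pm_s)^7=\pm t^{7/2}+O(t^4)$. As $\lambda$ is a smooth function of $(z,x^7,x^9)$, we find
\[
\Psi(\gamma^+_s)-\Psi(\gamma^-_s)=\big(2t^{7/2}-8g\,t^{3/2}(t-s)^2\big)\be+O(t^{7/2})\one+O(t^4).
\]
Combine this with \eqref{eq:q} and $\int_0^1(1-s)^2s^{7/2}ds=\frac{16}{1287}$. Since $g=9$,
\[
w_--w_+=\int_0^t\big(\Psi(\gamma^+)-\Psi(\gamma^-)\big)\cdot q=\sigma k\Big(\frac49-\frac{128}{143}\Big)t^8+O(t^{17/2}).
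\]
The bracket is negative and $\delta^2=O(t^9)$. If $T$ is small, \eqref{eq:other} therefore gives
\begin{equation}\label{eq:t8}
W_{-\sigma}(t)\leq-c_0t^8 .
\end{equation}

\noindent\emph{Step 4. Conclusion.}
Suppose that $x\in Z(t)$ and $\sigma x<0$. The optimal path satisfies $\dot\gamma_t=0$ and $|\ddot\gamma|\leq C|\gamma|$. So $\sigma\gamma_0<0$ and $|\dot\gamma_0|\leq Ct|\gamma_0|$. But $|\dot\gamma_0|=|(h^\alpha)'(\gamma_0)|\geq2|\alpha||\gamma_0|$, so $t\geq c|\alpha|$.

Let $t_1$ be the supremum of the times $t\leq T$ such that $Z(s)\subset\{\sigma x\geq0\}$ for all $s<t$. We have just shown that $t_1>0$, and \eqref{eq:t8} holds at $t_1$. By continuity, $W_{-\sigma}<0$ near $t_1$, which forces $t_1=T$. Finally $W_\sigma(T)=0$ because $\max V(T,\cdot)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:cex}]
Let $h^\alpha_\ee=h^\alpha+\ee\log\int e^{-h^\alpha/\ee}$. The added constant tends to $0$ uniformly in $|\alpha|\leq1$. Let $\Delta_\ee(\alpha)$ be the value of $W_+(T)-W_-(T)$ for the corresponding function $\ee\log u^\ee$. For fixed $\ee$, $v^\ee$ depends continuously on $\alpha$ by Gronwall's lemma, so $\Delta_\ee$ is continuous by \eqref{eq:FK}.

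Put $\ell_0=c_0T^8/2$. By Theorem~\ref{thm:lim} and Lemma~\ref{lem:side}, there are $\ee_n\downarrow0$ such that
\[
\Delta_\ee(-1/n)<-\ell_0,\qquad\Delta_\ee(1/n)>\ell_0,\qquad\forall\ee\leq\ee_n .
\]
For $\ee\in(\ee_{n+1},\ee_n]$, choose $\alpha(\ee)\in[-1/n,1/n]$ with $\Delta_\ee(\alpha(\ee))=\ell_0\sin(1/\ee)$. The data $h_\ee=h_\ee^{\alpha(\ee)}$ satisfy the assumptions of Section~\ref{sec:pb}, with limit $h$. By Theorem~\ref{thm:lim}, for every $\ell\in[-\ell_0,\ell_0]$, the family $\ee\log u^\ee$ has a limit point which solves the limit problem with datum $h$ and satisfies $W_+(T)-W_-(T)=\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} G.~Barles, S.~Mirrahimi and B.~Perthame. Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result. \emph{Methods Appl. Anal.}, 16:321--340, 2009.

\bibitem{CL} V.~Calvez and K.-Y.~Lam. Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation. \emph{Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1809.05317.

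\bibitem{CH} N.~Champagnat and B.~Henry. A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources. \emph{Ann. Appl. Probab.}, 29, 2019. Section numbers refer to arXiv:1711.10732, November 2017.

\bibitem{CJ} N.~Champagnat and P.-E.~Jabin. The evolutionary limit for models of populations interacting competitively via several resources. \emph{J. Differential Equations}, 251:176--195, 2011.

\bibitem{DT} W.~Desch and J.~Turi. The stop operator related to a convex polyhedron. \emph{J. Differential Equations}, 157:329--347, 1999.

\bibitem{DJMP} O.~Diekmann, P.-E.~Jabin, S.~Mischler and B.~Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. \emph{Theor. Pop. Biol.}, 67:257--271, 2005.

\bibitem{DI} P.~Dupuis and H.~Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. \emph{Stochastics Stochastics Rep.}, 35:31--62, 1991.

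\bibitem{GMR} C.~Guinet, S.~Mirrahimi and J.-M.~Roquejoffre. Concentration in selection-mutation models: error estimates and asymptotic expansions. arXiv:2511.12141, 2025.

\bibitem{Ja} P.-E.~Jabin. Small populations corrections for selection-mutation models. arXiv:1203.4123, 2012.

\bibitem{JR} P.-E.~Jabin and G.~Raoul. On selection dynamics for competitive interactions. \emph{J. Math. Biol.}, 63:493--517, 2011.

\bibitem{Je} A.~Jeddi. Probabilistic large deviations approach to obstacle Hamilton-Jacobi equations. arXiv:2610.24724, 2026.

\bibitem{KV} P.~Krej\v c\'\i\ and A.~Vladimirov. Lipschitz continuity of polyhedral Skorokhod maps. \emph{Z. Anal. Anwendungen}, 20:817--844, 2001.

\bibitem{LMP} A.~Lorz, S.~Mirrahimi and B.~Perthame. Dirac mass dynamics in multidimensional nonlocal parabolic equations. \emph{Comm. Partial Differential Equations}, 36:1071--1098, 2011.

\bibitem{MR} S.~Mirrahimi and J.-M.~Roquejoffre. A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach. \emph{J. Differential Equations}, 260:4717--4738, 2016.

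\bibitem{PB} B.~Perthame and G.~Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. \emph{Indiana Univ. Math. J.}, 57:3275--3301, 2008.

\end{thebibliography}
\end{document}
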